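\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The integer Chebyshev problem in high dimensions]
{Weighted Vandermonde determinants and the integer Chebyshev problem in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multivariate Gelfond-Schnirelman method requires small polynomials
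with integer coefficients, and uses weighted Vandermonde determinants for
this purpose. We prove that these determinants are asymptotically
extremal among all integer polynomials of given total degree. On a class
of permutation invariant convex bodies in $\R^d$, which contains the
simplex and the unit balls of all symmetric norms, they give the integer
Chebyshev constant up to a factor $1+O(d^{-1/6})$. The constant of the
standard simplex is asymptotic to $1/(\lambda d)$, and that of the
Euclidean ball to $1/\sqrt{\lambda d}$, where $\lambda=1.7336\ldots$ is
Siegel's constant from the trace problem. The main step is a lower bound
for the logarithmic means of integer polynomials in any number of
exchangeable random variables, which only has to be checked for
polynomials in one variable and for $x_1-x_2$.
\end{abstract}

\maketitle

\section{Small integer polynomials in many variables}

Let $\|F\|_E$ be the supremum norm of a polynomial $F$ on a compact set
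$E\subset\R^d$, and let $\deg F$ be its total degree. The integer
Chebyshev problem asks for the constant
\begin{equation}\label{1.1}
t_{\Z}(E):=\lim_{n\to\infty}\Big(\inf\big\{\|F\|_E:\ 0\not\equiv
F\in\Z[x_1,\ldots,x_d],\ \deg F\le n\big\}\Big)^{1/n}.
\end{equation}
For $d=1$ it goes back to Hilbert \cite{Hil} and Fekete \cite{Fek}, who
bounded $t_{\Z}(E)$ by the square root of the logarithmic capacity.
Gelfond and Schnirelman noticed in 1936 that the equality
$t_{\Z}([0,1])=1/e$ would prove the Prime Number Theorem, but Gorshkov
showed that this equality is false (see \cite[Ch. 10]{Mon}). The estimates
of \cite{Pri2} have recently been narrowed to
$0.4222<t_{\Z}([0,1])<0.4227$ in \cite{Nie}. Building on the work of Smith
\cite{Smi}, Qu and Yang \cite{QY} proved Montgomery's conjectural
description of this number by the leading coefficients of polynomials with
all roots in $[0,1]$. No explicit value is known for any segment of length
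less than $4$, and we do not obtain one here.

The case $d\ge2$ was taken up by Borwein and Pritsker \cite{BP}. They
extended the Hilbert-Fekete bound, and solved the problem for complex
polydisks and certain polylemniscates, where the answer agrees with that of
the ordinary Chebyshev problem. They asked for examples with explicit
constants and extremal polynomials in which the two problems differ.

The small multivariate polynomials that have been used in prime number
theory, by Nair \cite{Nai}, Chudnovsky \cite{Chu} and Pritsker
\cite{Pri}, come from the weighted Vandermonde determinants
\begin{equation}\label{1.2}
V_d^w(x):=\prod_{1\le i<j\le d}(x_i-x_j)w(x_i)w(x_j),\qquad
w=\prod_{l=1}^k|Q_l|^{\alpha_l}.
\end{equation}
Here the $Q_l$ are non-constant integer polynomials in one variable, and
$\alpha_l\ge0$. It is natural to assign to $V_d^w$ the degree
\[
N(w):=(1+2\alpha)\,\frac{d(d-1)}2,\qquad
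\alpha:=\sum_{l=1}^k\alpha_l\deg Q_l.
\]
The best upper bound for $t_{\Z}(E)$ provided by these determinants and by
the constant $1$ is
\begin{equation}\label{1.3}
v(E):=\min\Big(1,\ \inf_w\|V_d^w\|_E^{1/N(w)}\Big).
\end{equation}
We write $v_0(E)$ for the infimum of $\|V_d^w\|_E^{1/N(w)}$ over the
weights $w(x)=|x|^\alpha$, $\alpha\ge0$.

Every factor of \eqref{1.2} involves at most two variables. Pritsker
\cite[Section 1]{Pri} expected that such special polynomials are not
optimal, and proposed to look for better ones. Our main result shows that,
when the norm is measured against the total degree, there are
asymptotically no better ones.

Let $\one:=(1,\ldots,1)$. We call a compact convex set $E\subset\R^d$ with
non-empty interior a {\em solid body} with center $\theta\in\R$ if $E$ is
invariant under the permutations of coordinates, and if a point of $E$
remains in $E$ when any of its coordinates is replaced by $\theta$.
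Examples are the cubes $[a,b]^d$, the simplex
\[
\Delta_d:=\{x\in\R^d:\ x_i\ge0,\ x_1+\ldots+x_d\le1\},
\]
the unit ball of any norm that is invariant under permutations and changes
of sign, and all dilates of these sets and their translates along $\one$.
We set
\[
h(E):=\max\{|t|:\ (\theta+t)\one\in E\}.
\]

\begin{theorem}\label{thm1.1}
\textup{(i)} There is an absolute constant $C$ such that every solid body
$E\subset\R^d$, $d\ge2$, satisfies
\begin{equation}\label{1.4}
t_{\Z}(E)\le v(E)\le\big(1+Cd^{-1/6}\big)\,t_{\Z}(E).
\end{equation}
\textup{(ii)} If $E_d\subset\R^d$ are solid bodies with center $0$, and
$h(E_d)\to0$, then
\begin{equation}\label{1.5}
t_{\Z}(E_d)\sim v_0(E_d)\quad\mbox{as } d\to\infty.
\end{equation}
\end{theorem}

Convexity and permutation invariance alone do not suffice, because
$x_1+\ldots+x_d-1$ is arbitrarily small on thin neighborhoods of a face of
$\Delta_d$.

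Part (ii) removes all arithmetic from the problem, and leaves a
minimization in one real parameter. For example, let $B_p^d$ be the unit
ball of the $\ell_p$ norm in $\R^d$, and let $\textup{cap}(\R,w)$ be the
weighted capacity of the real line (see Section 2).

\begin{corollary}\label{cor1.2}
For $1\le p<\infty$, we have
\[
\lim_{d\to\infty}d^{1/p}\,t_{\Z}(B_p^d)=\inf_{\alpha\ge0}
\left(\frac{2ep}{1+2\alpha}\right)^{1/p}
\textup{cap}\big(\R,|x|^\alpha e^{-|x|^p}\big)^{1/(1+2\alpha)}.
\]
\end{corollary}

The constants for the simplex and the Euclidean ball are familiar from the
problem on the smallest limit point of the mean traces of totally positive
algebraic integers. Schur \cite{Sch} proved in 1918 that this limit point
is at least $\sqrt e$. In 1945 Siegel \cite{Sie} raised the bound to
\begin{equation}\label{1.6}
\lambda:=e\left(1+\frac1\nu\right)^{-\nu}=1.7336\ldots,
\end{equation}
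where $\nu=0.3144\ldots$ is the positive root of
\begin{equation}\label{1.7}
(1+\nu)\log\left(1+\frac1\nu\right)+\frac{\log\nu}{1+\nu}=1.
\end{equation}
Neither bound is sharp for the trace problem \cite{Smy}, whose answer
exceeds $1.802$ \cite{OSS}. Both turn out to be sharp for the integer
Chebyshev problem.

\begin{theorem}\label{thm1.3}
For all $d\ge2$, we have
\begin{equation}\label{1.8}
\frac1{\lambda(d+1)}\le t_{\Z}(\Delta_d)=t_{\Z}(B_2^d)^2\le
\frac1{\lambda d}\left(1+O\Big(\frac{\log d}d\Big)\right).
\end{equation}
The upper bound is given by the polynomial
$\prod_i x_i^{\lfloor\nu d\rfloor+1}\prod_{i<j}(x_i-x_j)^2$. Furthermore,
for any fixed $\theta\in\R$,
\begin{equation}\label{1.9}
\lim_{d\to\infty}d\,t_{\Z}(\theta\one+\Delta_d)=
\begin{cases}1/\lambda,&\theta\in\Z,\\ 1/\sqrt e,&\theta\notin\Z.\end{cases}
\end{equation}
\end{theorem}

This also determines how far the Gelfond-Schnirelman argument can go with
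supremum norms on the simplex. Let
$\psi(x)=\log\textup{lcm}(1,\ldots,\lfloor x\rfloor)$ be the Chebyshev
function, and let $H_d:=1+1/2+\ldots+1/d$. Integration of small
polynomials over $\Delta_d$ gives the following estimate, which is the
original one when $d=1$.

\begin{proposition}\label{prop1.4}
For each fixed $d$, we have
\begin{equation}\label{1.10}
\liminf_{x\to\infty}\frac1x\sum_{j=1}^d\psi\Big(\frac xj\Big)\ge
-\log t_{\Z}(\Delta_d).
\end{equation}
\end{proposition}

The left side equals $H_d$ by the Prime Number Theorem. By \eqref{1.8},
the difference of the two sides tends to
$\gamma-\log\lambda=0.0270\ldots$ as $d\to\infty$, where $\gamma$ is
Euler's constant. We shall see in Corollary \ref{cor2.3} that the value
$e^{-H_d}$, which would make \eqref{1.10} sharp, is the exact answer in
every dimension when the supremum norm is replaced by the geometric mean.

Our proofs use the fact that each permuted variable is a scalar. We leave
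open the corresponding question for the multivariate Vandermonde
determinants suggested in \cite{Pri}.

\begin{problem}\label{prob1.5}
Let $E\subset\R^m$ be a convex body, $m\ge2$. Is
$\lim_{d\to\infty}t_{\Z}(E^d)$ given by the determinants
$\det(P_j(x_i))_{i,j=1}^d$, where $x_i\in E$ and the $P_j$ are integer
polynomials in $m$ variables? For which $E$ can this limit be evaluated?
\end{problem}

\section{Logarithmic means of integer polynomials}

We bound the norm of a polynomial from below by its logarithmic mean. For
a compactly supported probability measure $\mu$ on $\C$, put
\begin{equation}\label{2.1}
g_\mu(z):=\int\log|z-t|\,d\mu(t),\qquad L(\mu):=\int g_\mu\,d\mu.
\end{equation}
These are the logarithmic potential and energy of $\mu$, taken with the
opposite sign. The weighted capacity $\textup{cap}(\R,w)$ is the supremum
of $\exp\big(L(\mu)+2\int\log w\,d\mu\big)$ over such measures on $\R$. We
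refer to \cite{ST} for the potential theory used below.

By a {\em random measure} we mean a random probability measure $\mu$ that
is supported in a fixed disk and is invariant under complex conjugation.
It may, in particular, be deterministic. For a non-zero polynomial $F$ in
any number $d$ of variables, define
\begin{equation}\label{2.2}
M(F):=\Ex\int\log|F|\,d\mu^d,
\end{equation}
where $\mu^d$ is the product measure. Thus $M(x_1-x_2)=\Ex L(\mu)$. By de
Finetti's theorem, this setting includes the means
$\Ex\log|F(X_1,\ldots,X_d)|$ for every infinite exchangeable sequence of
bounded real random variables.

\begin{theorem}\label{thm2.1}
Let $\mu$ be a random measure, and let $\tau\le0$. Suppose that
\begin{equation}\label{2.3}
M(x_1-x_2)\ge\tau\quad\mbox{and}\quad M(Q)\ge\tau\deg Q
\end{equation}
for all non-zero integer polynomials $Q$ in one variable. Then
\begin{equation}\label{2.4}
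M(F)\ge\tau\deg F
\end{equation}
for all $d$ and all non-zero $F\in\Z[x_1,\ldots,x_d]$.
\end{theorem}

For homogeneous polynomials, only two of the conditions \eqref{2.3} are
needed.

\begin{corollary}\label{cor2.2}
For every random measure and every non-zero homogeneous
$F\in\Z[x_1,\ldots,x_d]$ of positive degree, we have
\begin{equation}\label{2.5}
\frac{M(F)}{\deg F}\ge\min\big(M(x_1),\,M(x_1-x_2)\big).
\end{equation}
\end{corollary}

The two terms of this minimum coincide for the exponential distribution,
which leads to a sharp inequality on the simplex.

\begin{corollary}\label{cor2.3}
Every non-zero $F\in\Z[x_1,\ldots,x_d]$ satisfies
\begin{equation}\label{2.6}
\frac1{\vol\Delta_d}\int_{\Delta_d}\log|F(x)|\,dx\ge-H_d\deg F.
\end{equation}
Equality holds for all products of the barycentric coordinates and their
differences.
\end{corollary}

\begin{remark}\label{rem2.4}
\textup{When $\tau=0$ and $\mu$ is deterministic, Theorem \ref{thm2.1} is
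due to Orloski and Sardari \cite{OS}, following Smith \cite{Smi}. In that
case the first condition of \eqref{2.3} is a consequence of the second.
This is no longer so in general: Lebesgue measure on $[0,1]$ satisfies the
second condition with $\tau=-1$, while $M(x_1-x_2)=-3/2$. Our proof uses
three known devices. These are the discriminant estimate, familiar from
\cite{Sch} and from the equidistribution of small points \cite{FR}; the
weighted Hilbert-Fekete construction (cf. \cite{Amo}, \cite{Pri2},
\cite{Smi} and \cite{OS}); and an elimination by resultants, which is an
elementary form of the positivity of arithmetic intersection numbers
\cite{Zha}. An adelic version of Smith's theorem is found in \cite{QY}. The
additional idea here is to encode the randomness of $\mu$ by the real
places of an auxiliary number field, and the total degree by a Gauss norm
at an auxiliary prime. Both can be chosen so that no new conditions arise
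in one variable.}
\end{remark}

It remains to relate logarithmic means to norms on a solid body $E$. Let
$h=h(E)$. The convex set $E-\theta\one$ is stable under the multiplication
of coordinates by arbitrary factors from $[0,1]$. If $y\in E-\theta\one$
and $y_k^*$ is the $k$th largest of the numbers $|y_i|$, then
\begin{equation}\label{2.7}
y_k^*\le 2dh/k,\qquad k=1,\ldots,d.
\end{equation}
Indeed, among the $k$ coordinates of largest modulus, at least $k/2$ have
the same sign. We replace all other coordinates by $0$ and average over the
permutations, which gives a point $t\one\in E-\theta\one$ with
$|t|\ge ky_k^*/(2d)$. In particular, $h>0$. We write
\[
D(x):=\frac1{d(d-1)}\sum_{i\ne j}\log|x_i-x_j|.
\]
The next lemma replaces a point of $E$ by a measure whose independent
samples stay close to $E$.

\begin{lemma}\label{lem2.5}
Let $E\subset\R^d$, $d\ge2$, be a solid body, and let $q$ be an integer with
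$1\le q\le d^{1/3}$. Put $\eta:=Cq^{-1/2}$, where $C$ is a sufficiently
large absolute constant. There is a weakly continuous family of
conjugation invariant probability measures $\mu_x$, $x\in E$, supported in
a fixed disk, such that
\begin{gather}
g_{\mu_x}(z)\ge\frac1d\sum_{i=1}^d\log|z-x_i|-\eta\quad(z\in\C),\qquad
L(\mu_x)\ge D(x)-\eta,\label{2.8}\\
\int\log|F|\,d\mu_x^d\le\log\|F\|_E+\eta\deg F\qquad
(0\not\equiv F\in\C[x_1,\ldots,x_d]).\label{2.9}
\end{gather}
If the center of $E$ is $0$, then also
\begin{equation}\label{2.10}
g_{\mu_x}(z)\ge\tfrac12\log(h|z|)-\log(3eq^3),\qquad z\in\C.
\end{equation}
\end{lemma}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Fix a weight as in \eqref{1.2}. As $n\to\infty$, the integer polynomial
\[
\prod_{i<j}(x_i-x_j)^n\prod_{i=1}^d\prod_{l=1}^k
Q_l(x_i)^{\lceil n\alpha_l(d-1)\rceil}
\]
has degree $nN(w)+O(1)$ and norm $O(\|V_d^w\|_E^n)$. Hence
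$t_{\Z}(E)\le v(E)\le v_0(E)$.

(i) We may assume that $v(E)>0$. Let $\mathcal F$ be the family consisting
of $D$ and of the functions
\[
A_Q(x):=\frac1{d\deg Q}\sum_{i=1}^d\log|Q(x_i)|,
\]
where $Q$ runs over the non-constant integer polynomials in one variable.
A convex combination $f$ of members of $\mathcal F$, in which $D$ has a
positive coefficient, equals $N(w)^{-1}\log|V_d^w|$ for some $w$. Therefore
\begin{equation}\label{3.1}
\max_E f\ge\log v(E).
\end{equation}
Since $D$ is bounded above on $E$, we can apply this to $(1-t)f+tD$ and let
$t\to0$. Thus \eqref{3.1} holds for all convex combinations.

Take a finite subfamily of $\mathcal F$ and $T>0$. The functions
$\max(f,-T)$ are continuous on $E$. By \eqref{3.1} and the minimax theorem,
there is a probability measure $\pi$ on $E$ such that
$\int\max(f,-T)\,d\pi\ge\log v(E)$ for all $f$ in the subfamily. The sets
of such measures are weakly compact, and they decrease when $T$ and the
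subfamily increase. A measure $\pi$ in their intersection satisfies
\begin{equation}\label{3.2}
\int f\,d\pi\ge\log v(E),\qquad f\in\mathcal F.
\end{equation}

Apply Lemma \ref{lem2.5} with $q=\lfloor d^{1/3}\rfloor$, and let
$\mu:=\mu_x$, where $x$ is a random point with distribution $\pi$. By
\eqref{2.8} and \eqref{3.2}, this random measure satisfies \eqref{2.3} with
$\tau:=\log v(E)-\eta\le0$. For a non-zero integer polynomial $F$ of degree
at most $n$, Theorem \ref{thm2.1} and \eqref{2.9} give
\[
\log\|F\|_E\ge M(F)-\eta\deg F\ge(\tau-\eta)\deg F\ge(\tau-\eta)n.
\]
Hence $t_{\Z}(E)\ge e^{-2\eta}v(E)$, which proves \eqref{1.4}.

(ii) Fix $q$, and let $E=E_d$ with $d\ge q^3$. Repeat the argument for the
family of the two functions $D$ and $d^{-1}\sum_i\log|x_i|$. We obtain
\eqref{3.1} and \eqref{3.2} for this family, with $v_0(E)$ in place of
$v(E)$. In particular, by \eqref{2.7},
\[
v_0(E)\le\max_E|x_1\cdots x_d|^{1/d}\le\frac{2dh}{(d!)^{1/d}}\le2eh.
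\]
Thus $\tau:=\log v_0(E)-\eta\le\log(2eh)$, and $\tau<0$ for large $d$. As
before, $M(x_1-x_2)\ge\tau$ and $M(x_1)\ge\tau$. If $Q$ is an integer
polynomial with leading coefficient $b$ and $Q(0)\ne0$, then we apply
\eqref{2.10} at its roots and find that
\[
M(Q)\ge\tfrac12\log|bQ(0)|+\big(\tfrac12\log h-\log(3eq^3)\big)\deg Q
\ge\tau\deg Q,
\]
provided $h$ is small enough in terms of $q$. Hence \eqref{2.3} holds, and
$t_{\Z}(E_d)\ge e^{-2\eta}v_0(E_d)$ for all large $d$. Letting $q\to\infty$,
we obtain \eqref{1.5}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.2}]
We have $h(B_p^d)=d^{-1/p}$, so that \eqref{1.5} applies. Let
$w=|x|^\alpha$, $N=N(w)$ and
\[
\delta_d(\alpha):=\max_{x\in\R^d}\Big(|V_d^w(x)|\,
e^{-(d-1)\sum_i|x_i|^p}\Big)^{\frac2{d(d-1)}}.
\]
The function $|V_d^w|$ is homogeneous of degree $N$, and the maximum of
$r^Ne^{-(d-1)r^p}$ over $r>0$ is $\big((1+2\alpha)d/(2ep)\big)^{N/p}$. Hence
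\[
d^{1/p}\,v_0(B_p^d)=\inf_{\alpha\ge0}
\left(\frac{2ep}{1+2\alpha}\right)^{1/p}\delta_d(\alpha)^{1/(1+2\alpha)}.
\]
By Theorems III.1.1 and III.1.3 of \cite{ST}, the sequence
$\delta_d(\alpha)$ decreases to $\textup{cap}(\R,|x|^\alpha e^{-|x|^p})$. A
decreasing limit commutes with the infimum, and the result follows.
\end{proof}

We shall use the Bernstein-Walsh inequality for a product $\Pi$ of real
segments $I_j$. By Siciak's product formula \cite[Theorem 5.1.8]{Kli}, the
extremal function of $\Pi$ is the maximum of the Green functions of the
$I_j$. The Green function of a segment $I$ is at most
$2\sqrt{\dist(z,I)/|I|}$. Thus every polynomial $G$ satisfies
\begin{equation}\label{3.3}
|G(z)|\le\|G\|_\Pi\,\exp\Big(2\deg G\,\max_j\sqrt{\dist(z_j,I_j)/|I_j|}\Big)
\end{equation}
at all complex points $z$.

\begin{proof}[Proof of Theorem \ref{thm1.3}]
The map $x\mapsto(x_1^2,\ldots,x_d^2)$ sends $B_2^d$ onto $\Delta_d$, which
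gives $t_{\Z}(B_2^d)^2\le t_{\Z}(\Delta_d)$. Conversely, if $F$ has degree at
most $n$, then the product of the $2^d$ polynomials
$F(\pm x_1,\ldots,\pm x_d)$ is an integer polynomial in the $x_i^2$, of
degree at most $2^{d-1}n$. This proves the equality in \eqref{1.8}.

Let $\xi_1,\ldots,\xi_m$ be the zeros of the Laguerre polynomial
$L_m^{(a)}$, $a>-1$. We need the following classical facts (see Sections
6.31, 6.7 and 6.71 of \cite{Sze}). The zeros are positive, are $O(m+a)$, and
satisfy
\begin{gather*}
\sum_i\xi_i=N:=m(m+a),\qquad\prod_i\xi_i=\prod_{k=1}^m(k+a),\\
\prod_{i<j}(\xi_i-\xi_j)^2=\prod_{k=1}^mk^k(k+a)^{k-1}.
\end{gather*}
The function $\Phi_a:=\prod_ix_i^{a+1}\prod_{i<j}(x_i-x_j)^2$, which is
homogeneous of degree $N$, attains its maximum on $\Delta_m$ at $\xi/N$.
Consequently,
\begin{equation}\label{3.4}
\|\Phi_a\|_{\Delta_m}=N^{-N}\prod_{k=1}^mk^k(k+a)^{k+a}.
\end{equation}

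Take $a=\lfloor\nu m\rfloor$. Comparison of sums with integrals gives
\begin{equation}\label{3.5}
\frac1m\sum_i\log\frac{\xi_i}m=A+O\Big(\frac{\log m}m\Big),\qquad
D\Big(\frac\xi m\Big)=A'+O\Big(\frac{\log m}m\Big),
\end{equation}
where
\begin{align*}
A&=\int_0^1\log(t+\nu)\,dt=(1+\nu)\log(1+\nu)-\nu\log\nu-1,\\
A'&=\int_0^1t\log\big(t(t+\nu)\big)\,dt
=\frac{1-\nu^2}2\log(1+\nu)+\frac{\nu^2}2\log\nu+\frac{\nu-1}2.
\end{align*}
Equation \eqref{1.7} says precisely that $A=A'$, and \eqref{1.6} says that
$\lambda=(1+\nu)e^{-A}$. Since $N=m(a+1)+m(m-1)$, we find from \eqref{3.5}
that
\[
\frac1N\log\|\Phi_a\|_{\Delta_m}=A+\log\frac mN+O\Big(\frac{\log m}m\Big)
=-\log(\lambda m)+O\Big(\frac{\log m}m\Big).
\]
For $m=d$, this is the upper bound in \eqref{1.8}.

For the lower bound, let $\mu$ be a weak limit point, as $m\to\infty$, of
the normalized counting measures of the points $\xi_i/m$. It has compact
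support in $[0,\infty)$ and mean $1+\nu$. Truncating the logarithms from
below in \eqref{3.5}, and passing to the limit, we obtain
$\int\log x\,d\mu\ge A$ and $L(\mu)\ge A$. Given a non-zero integer
polynomial $F$ of degree at most $n$, where $n\ge1$, put
\begin{equation}\label{3.6}
F^*(x_0,\ldots,x_d):=S^nF(x_1/S,\ldots,x_d/S),\qquad S:=x_0+\ldots+x_d.
\end{equation}
This is a non-zero homogeneous integer polynomial of degree $n$, and
$|F^*|\le S^n\|F\|_{\Delta_d}$ when all $x_i\ge0$. By Corollary
\ref{cor2.2} and Jensen's inequality,
\[
nA\le M(F^*)\le\log\|F\|_{\Delta_d}+n\log\big((d+1)(1+\nu)\big).
\]
Thus $\|F\|_{\Delta_d}\ge(\lambda(d+1))^{-n}$. This proves \eqref{1.8}, and
also \eqref{1.9} for $\theta\in\Z$.

Now let $\theta\notin\Z$. The polynomial $\prod_{i<j}(x_i-x_j)^2$ is
invariant under translation along $\one$. Letting $a\to-1$ in \eqref{3.4},
with $m=d$, we therefore obtain
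\[
t_{\Z}(\theta\one+\Delta_d)\le\frac{1+o(1)}{\sqrt e\,d}.
\]
Let $\mu_0$ be the Marchenko-Pastur distribution on $[0,4]$, with density
$(2\pi)^{-1}\sqrt{(4-t)/t}$. Its mean is $1$, and $g_0:=g_{\mu_0}$ equals
$t/2-1$ on $[0,4]$. Hence $L(\mu_0)=-1/2$, and $g_0\ge-1$ on $\C$ by the
minimum principle. Also, $g_0(z)\ge\log^+|z|-O(1)$. Fix $\eps\in(0,1)$, set
$\delta:=(1-\eps)/d$, and let $\mu$ be the image of $\mu_0$ under
$t\mapsto\theta+\delta t$. We claim that \eqref{2.3} holds with
$\tau:=L(\mu)=\log\delta-1/2$, once $d$ is large.

It is enough to consider irreducible $Q$ of degree $n\ge1$, with leading
coefficient $b$. If $n=1$ and $|b|\ge2$, then
$M(Q)\ge\log2+\log\delta-1>\tau$. If $n=1$ and $|b|=1$, then
$|Q|\ge\dist(\theta,\Z)-4\delta\ge e^\tau$ on the support of $\mu$. If
$n\ge2$, write the roots as $\theta+\delta z_i$, so that
$M(Q)=\log|b|+n\log\delta+\sum_ig_0(z_i)$. We have
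$\log|z_i-z_j|\le g_0(z_i)+g_0(z_j)+C$ with an absolute constant $C$, whence
\[
0\le\log|\disc Q|\le2(n-1)M(Q)-n(n-1)(\log\delta-C).
\]
Thus $M(Q)\ge\frac n2(\log\delta-C)\ge n\tau$, and the claim is proved.

A point with distribution $\mu^d$ belongs to $\theta\one+\Delta_d$ with
probability $1-o(1)$, by the law of large numbers. In all cases it belongs
to $\theta\one+[0,4/d]^d$, where we can use \eqref{3.3} for the cube
$\theta\one+[0,1/d]^d\subset\theta\one+\Delta_d$. Theorem \ref{thm2.1} gives
\[
\tau\deg F\le M(F)\le\log\|F\|_{\theta\one+\Delta_d}+o(1)\deg F
\]
as $d\to\infty$, uniformly in $F$. Hence
$\liminf d\,t_{\Z}(\theta\one+\Delta_d)\ge(1-\eps)/\sqrt e$, and \eqref{1.9}
follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1.4}]
The unimodular substitution $y_j=x_1+\ldots+x_j$ maps $\Delta_d$ onto the
set $0\le y_1\le\ldots\le y_d\le1$. The integral of
$y_1^{m_1}\cdots y_d^{m_d}$ over this set is $1/(b_1\cdots b_d)$, where
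$b_j=j+m_1+\ldots+m_j$. For a monomial of degree at most $2n$, the $b_j$
are distinct positive integers not exceeding $X:=2n+d$. A prime power $r$
divides at most $\min(d,\lfloor X/r\rfloor)$ of them. Hence
$b_1\cdots b_d$ divides $\exp\sum_{j\le d}\psi(X/j)$. For a non-zero integer
polynomial $F$ of degree at most $n$, it follows that
\[
\sum_{j=1}^d\psi(X/j)\ge-\log\int_{\Delta_d}F^2\,dx\ge
-2\log\|F\|_{\Delta_d}.
\]
It remains to minimize over $F$ and let $n\to\infty$.
\end{proof}

\smallskip

We turn to Theorem \ref{thm2.1}. Let $\omega_{a,\rho}$ be the uniform
probability measure on the circle $|z-a|=\rho$. Then
\begin{equation}\label{3.7}
g_{\omega_{a,\rho}}(z)=\log\max(|z-a|,\rho),\qquad
\int g_{\omega_{a,\rho}}\,d\omega_{b,\rho}\ge\log\max(|a-b|,\rho),
\end{equation}
where the inequality follows from subharmonicity. In the next two lemmas,
$\mu$ is a compactly supported, conjugation invariant probability measure,
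and $g=g_\mu$ is assumed to be Lipschitz with constant $\Lambda$. Both
lemmas are of a standard type.

\begin{lemma}\label{lem3.1}
For any $z_1,\ldots,z_n\in\C$, we have
\[
\sum_{i\ne j}\log|z_i-z_j|\le2n\sum_{i=1}^ng(z_i)-n^2L(\mu)+n\log n+2\Lambda n.
\]
\end{lemma}

\begin{proof}
Let $\mu':=n^{-1}\sum_i\omega_{z_i,1/n}$. The logarithmic energy of
$\mu-\mu'$ is non-negative \cite[Lemma I.1.8]{ST}, so that
\[
L(\mu')+L(\mu)\le2\int g\,d\mu'\le\frac2n\sum_ig(z_i)+\frac{2\Lambda}n.
\]
On the other hand, $n^2L(\mu')\ge\sum_{i\ne j}\log|z_i-z_j|-n\log n$ by
\eqref{3.7}.
\end{proof}

\begin{lemma}\label{lem3.2}
Let $\mathcal B_n(\mu)\subset\R^{n+1}$ be the set of coefficient vectors of
the real polynomials $P$ of degree at most $n$ such that $|P|\le e^{ng}$ on
$\C$. This set is convex and symmetric about the origin, and
\[
\log\vol\mathcal B_n(\mu)\ge\tfrac12n^2L(\mu)-O(n\log n)\quad\mbox{as }n\to\infty.
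\]
\end{lemma}

\begin{proof}
Only the volume estimate needs proof. Take a closed disk $U$ containing the
support of $\mu$, and points $\zeta_0,\ldots,\zeta_n\in U$ that maximize
\[
W:=\prod_{i<j}|\zeta_i-\zeta_j|\prod_ie^{-ng(\zeta_i)}.
\]
Since $g$ is bounded on $U$, Lemma \ref{lem3.1} for $n+1$ points gives
$2\log W\le-n^2L(\mu)+O(n\log n)$. By maximality, the fundamental Lagrange
polynomials for these nodes satisfy $|l_i(z)|\le e^{ng(z)-ng(\zeta_i)}$ on
$U$. Consider the complex polynomials $P$ of degree at most $n$ with
\[
|P(\zeta_i)|\,e^{-ng(\zeta_i)}\le\frac1{n+1},\qquad i=0,\ldots,n.
\]
They form a set of volume $\big(\pi/(n+1)^2\big)^{n+1}W^{-2}$ in
$\C^{n+1}$. Each of them satisfies $|P|\le e^{ng}$ on $U$ by interpolation,
and then on $\C$ by the maximum principle for $\log|P|-ng$. As
$g(\bar z)=g(z)$, the same bound holds for $\overline{P(\bar z)}$. Hence the
real and the imaginary part of the coefficient vector of $P$ both belong to
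$\mathcal B_n(\mu)$. The above volume is therefore at most
$(\vol\mathcal B_n(\mu))^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
Fix a non-zero integer polynomial $F$.

\smallskip
{\em Step 1. Reduction to a finite mixture.}
Replacing $\mu$ by $\mu*\omega_{0,\rho}$ does not decrease $g_\mu$ or
$L(\mu)$, by \eqref{3.7}, and so preserves \eqref{2.3}. As $\rho\to0$, the
upper limit of the new values of $M(F)$ is at most the original value, by
Fatou's lemma. We may therefore assume that $\mu$ has no atoms, that
$g_\mu$ is Lipschitz with constant $\Lambda$, and that
\begin{equation}\label{3.8}
\big|g_\mu(z)-\log^+|z|\big|\le C_0,\qquad z\in\C,
\end{equation}
where $\Lambda$ and $C_0$ are not random. The random variable $L(\mu)$ is
then bounded. So is $\int\log|F|\,d\mu^d$, as one sees by integrating in one
variable at a time and using $g_\mu\ge-C_0$.

Let $\mu_1,\mu_2,\ldots$ be independent copies of $\mu$. By the law of large
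numbers, the averages over $j\le k$ of $L(\mu_j)$, of
$\int\log|F|\,d\mu_j^d$ and of $g_{\mu_j}(z)$ converge almost surely to their
expectations. The last convergence is uniform in $z$, because the functions
$g_\mu-\log^+|z|$ are equicontinuous on the Riemann sphere. Thus, for a
suitable realization, the uniform mixture of $\mu_1,\ldots,\mu_k$ satisfies
\eqref{2.3} with $\tau-o(1)$ in place of $\tau$, and its mean of $\log|F|$
tends to $M(F)$. Consequently, it suffices to prove the theorem when $\mu$
takes the values $\mu_1,\ldots,\mu_k$ with equal probabilities, and $k$ is
an odd prime. Put $s:=-\tau\ge0$ and $L:=k^{-1}\sum_jL(\mu_j)$, so that
\begin{equation}\label{3.9}
L+s\ge0.
\end{equation}

\smallskip
{\em Step 2. An auxiliary height.}
Let $K$ be a totally real field of degree $k$, with embeddings
$\sigma_1,\ldots,\sigma_k$, and let $p$ be a prime. Both will be chosen in
Step 3. For a finite place $v$ of $K$, let $|\cdot|_v$ extend the usual
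absolute value of $\Q_v$, and put $n_v:=[K_v:\Q_v]/k$. Set $r_v:=e^s$ if
$v\mid p$, and $r_v:=1$ otherwise. For a non-zero polynomial
$G=\sum_mc_mx^m$ over $K$, in any number $l$ of variables, define
\[
\|G\|_v:=\max_m|c_m|_v\,r_v^{|m|},\qquad
H(G):=\frac1k\sum_{j=1}^k\int\log|\sigma_jG|\,d\mu_j^l+\sum_vn_v\log\|G\|_v,
\]
where $|m|$ is the degree of $x^m$. Gauss's lemma and the product formula
show that $H(G_1G_2)=H(G_1)+H(G_2)$, and that $H$ vanishes on non-zero
constants (see \cite[Ch. 1]{BG} for these facts and for the Weil height).
Since $F$ has integer coefficients and $\sum_{v\mid p}n_v=1$, we have
\[
H(F)\le M(F)+s\deg F.
\]
The right side does not depend on $K$ or $p$. Hence \eqref{2.4} follows if,
for every $\eps>0$, we can choose $K$ and $p$ so that
\begin{equation}\label{3.10}
H(G)\ge-\eps\sum_i\deg_{x_i}G
\end{equation}
for all non-zero polynomials $G$ over $K$. Both sides are additive, so that
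only irreducible $G$ need be considered.

\smallskip
{\em Step 3. One variable, and the choice of $K$ and $p$.}
Let $Q\in K[x]$ be monic and irreducible, with roots $\xi_1,\ldots,\xi_n$.
At a finite place, we have
\[
\|Q\|_v=\prod_i\max(|\xi_i|_v,r_v)\ge r_v^n,\qquad
|\xi_i-\xi_j|_v\le\frac{\max(|\xi_i|_v,r_v)\max(|\xi_j|_v,r_v)}{r_v}.
\]
Therefore
\[
|\disc Q|_v\le\|Q\|_v^{2n-2}\,r_v^{-n(n-1)}\le\|Q\|_v^{2n}\,r_v^{-n^2}.
\]
At the real place $\sigma_j$, we apply Lemma \ref{lem3.1} to $\mu_j$ and the
roots of $\sigma_jQ$. The product formula for $\disc Q\ne0$ now gives
\[
0\le2nH(Q)-n^2(L+s)+n\log n+2\Lambda n.
\]
By \eqref{3.9}, $H(Q)\ge-\frac12\log n-\Lambda$. Thus \eqref{3.10} holds for
$Q$ when $n>n_0$, where $n_0$ depends only on $\eps$ and $\Lambda$.

Suppose that $n\le n_0$ and $H(Q)<0$. It follows from \eqref{3.8} and
$r_v\ge1$ that
\[
H(Q)\ge n\big(\textup{ht}(\xi_1)-C_0\big),
\]
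where $\textup{ht}$ is the absolute logarithmic Weil height. Hence the roots
of $Q$ have height less than $C_0$, and degree at most $kn_0$ over $\Q$. By
Northcott's theorem, $Q$ belongs to a finite set $\mathcal Q$ of monic
polynomials with algebraic coefficients. This set {\em does not depend on
$K$ or $p$}.

There are infinitely many totally real fields of odd prime degree $k$, for
instance among the subfields of cyclotomic fields, and any two of them
intersect in $\Q$. Choose $K$ that contains none of the irrational
coefficients of the polynomials in $\mathcal Q$. Choose $p$ that divides no
denominator of their rational coefficients. Then $Q\in\Q[x]$, and some
multiple $Q_0=bQ$ is a primitive integer polynomial with $p\nmid b$. We have
$\|Q_0\|_v=r_v^n$ at all finite places, so that
\[
H(Q)=H(Q_0)=M(Q_0)+sn\ge0
\]
by \eqref{2.3}. This contradiction proves \eqref{3.10} for polynomials in one
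variable.

\smallskip
{\em Step 4. An auxiliary polynomial.}
With $K$ and $p$ fixed, we show that for all large $n$ there is a non-zero
$P\in K[x]$ of degree at most $n$ such that
\begin{equation}\label{3.11}
|\sigma_jP(z)|\le e^{n(g_{\mu_j}(z)+\eps)}\quad(z\in\C,\ j=1,\ldots,k),
\qquad\|P\|_v\le r_v^n\quad\mbox{for all }v.
\end{equation}
Consider the polynomials $\sum_{i=0}^nc_ix^i$ with
$c_i\in p^{-e_i}\mathcal O_K$, where $e_i:=\lfloor(n-i)s/\log p\rfloor$. They
satisfy the conditions at the finite places. Under
$(\sigma_1,\ldots,\sigma_k)$, they form a lattice in $\R^{k(n+1)}$ of covolume
\[
|\disc K|^{(n+1)/2}\,p^{-k\sum_ie_i}=\exp\big(-\tfrac12ksn^2+O(n)\big).
\]
The conditions at the real places define the convex symmetric set
$\prod_je^{\eps n}\mathcal B_n(\mu_j)$. By Lemma \ref{lem3.2}, its volume is
at least
\[
\exp\big(\tfrac12kLn^2+k\eps n^2-O(n\log n)\big).
\]
In view of \eqref{3.9}, this exceeds $2^{k(n+1)}$ times the covolume when $n$
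is large. Minkowski's theorem gives $P$. We fix such $n$ and $P$.

\smallskip
{\em Step 5. Elimination of variables.}
We prove \eqref{3.10} by induction on the number of variables. Let $G(y,x)$
be irreducible, where $y=(y_1,\ldots,y_l)$ and $l\ge1$. We may assume that $G$
depends on all its variables. Over an algebraic closure of $K(y)$, write
\[
G=a(y)\prod_{i=1}^m(x-z_i),\qquad R(y):=a(y)^n\prod_{i=1}^mP(z_i).
\]
Then $R$ is the resultant in $x$ of $G$ and $P$, the latter being taken with
formal degree $n$. It is a form of degree $n$ in the coefficients of $G$ as a
polynomial in $x$. Hence $R\in K[y]$ and $\deg_{y_i}R\le n\deg_{y_i}G$. Also
$R\not\equiv0$. Otherwise $G$ would divide $P$ in $K[y,x]$ by Gauss's lemma,
which is impossible because $G$ depends on $y$.

If $y\in\C^l$ and $\sigma_ja(y)\ne0$, which holds $\mu_j^l$-almost everywhere,
then \eqref{3.11} at the roots of $\sigma_jG(y,\cdot)$ gives
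\[
\log|\sigma_jR(y)|\le n\int\log|\sigma_jG(y,x)|\,d\mu_j(x)+\eps nm.
\]
At a finite place, $\|\cdot\|_v$ is an absolute value on $K(y)$, and we extend
it to the algebraic closure. By \eqref{3.11}, we have
$\|P(z_i)\|_v\le\max(\|z_i\|_v,r_v)^n$. Thus
\[
\|R\|_v\le\Big(\|a\|_v\prod_{i=1}^m\max(\|z_i\|_v,r_v)\Big)^n=\|G\|_v^n.
\]
Integrating in $y$ and summing over all places, we obtain
$H(R)\le nH(G)+\eps nm$. The induction hypothesis for $R$ yields
\[
H(G)\ge\frac{H(R)}n-\eps m\ge-\eps\sum_{i=1}^l\deg_{y_i}G-\eps\deg_xG.
\]
This is \eqref{3.10}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2.2}]
As in Step 1 above, we may assume \eqref{3.8}, so that
$g_\mu(z)\ge\frac12\log|z|-C_0$. Let $\tau_0$ be the minimum in \eqref{2.5}.
Let $M_\delta$ be the mean \eqref{2.2} for the image of $\mu$ under
$z\mapsto\delta z$, and put $\tau:=\tau_0+\log\delta$. Then
$M_\delta(x_1)\ge\tau$ and $M_\delta(x_1-x_2)\ge\tau$. If $Q$ is an integer
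polynomial with leading coefficient $b$ and $Q(0)\ne0$, then
\[
M_\delta(Q)\ge\tfrac12\log|bQ(0)|+\big(\tfrac12\log\delta-C_0\big)\deg Q
\ge\tau\deg Q,
\]
provided $\delta$ is small, independently of $Q$. We may also assume that
$\tau\le0$. Theorem \ref{thm2.1} gives $M_\delta(F)\ge\tau\deg F$. Since
$M_\delta(F)=M(F)+\deg F\,\log\delta$ for homogeneous $F$, this is \eqref{2.5}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2.3}]
Let $X_0,\ldots,X_d$ be independent with density $e^{-t}$ on $[0,\infty)$.
Then $|X_0-X_1|$ has the same distribution as $X_0$. We may assume that
$n:=\deg F\ge1$. Apply Corollary \ref{cor2.2} to the polynomial $F^*$ of
\eqref{3.6}, and to the exponential distribution conditioned on $[0,T]$.
Letting $T\to\infty$, we obtain
\[
\Ex\log|F^*(X_0,\ldots,X_d)|\ge n\,\Ex\log X_1,
\]
with equality for products of the $X_i$ and the $X_i-X_j$. Subtract
$n\,\Ex\log S$ from both sides, where $S=X_0+\ldots+X_d$. The point
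$(X_1/S,\ldots,X_d/S)$ is uniformly distributed on $\Delta_d$, and
\[
\Ex\log(X_1/S)=d\int_0^1(1-t)^{d-1}\log t\,dt=-H_d.
\]
This gives \eqref{2.6}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2.5}]
Put $B:=E-\theta\one$, $\rho:=h/q^2$ and $m:=\lceil d^{3/4}\rceil$. By the
definition of $h$, there is a segment $J$ of length $h$, with an endpoint at
$0$, such that $J^d\subset B$.

Let $x\in E$ and $y:=x-\theta\one$. Let $c_+$ be the maximum of $0$ and the
$m$th largest coordinate of $y$, and let $c_-$ be the minimum of $0$ and the
$m$th smallest coordinate. Denote by $y_i'$ the point of $[c_-,c_+]$ nearest
to $y_i$. Then $|y_i'|\le|y_i|$, and $y_i'=y_i$ for all but at most $2m$
indices. We define
\[
\mu_x:=\frac1d\sum_{i=1}^d\omega_{\theta+y_i',\rho}.
\]
These measures are conjugation invariant, and depend continuously on $x$.

By \eqref{2.7}, we have $|y_i-y_i'|\le2d^2\rho$ and $|y_i-y_j|\le4d^2\rho$.
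Hence $|z-x_i|\le4d^2\max(|z-\theta-y_i'|,\rho)$. Using this for the
exceptional indices, we find from \eqref{3.7} that
\[
g_{\mu_x}(z)\ge\frac1d\sum_i\log|z-x_i|-\frac{2m}d\log(4d^2).
\]
Similarly, $d^2L(\mu_x)\ge\sum_{i,j}\log\max(|y_i'-y_j'|,\rho)$. A diagonal
term of this sum is at least $D(x)-\log(4d^2)$. Every other term is at least
$\log|x_i-x_j|-\log(4d^2)$, and the subtraction is needed for at most $4md$
terms. Thus
\[
L(\mu_x)\ge D(x)-\frac{4m+1}d\log(4d^2).
\]
Both errors are $O(d^{-1/4}\log d)=O(q^{-1/2})$, which proves \eqref{2.8}.

If $\theta=0$, we use
$\max(|z|,\rho)\le\max(|z-y_i'|,\rho)\,(1+|y_i|/\rho)$ and \eqref{2.7} to get
\[
g_{\mu_x}(z)\ge\log\max(|z|,\rho)-\frac1d\sum_{k=1}^d\log\frac{3dq^2}k
\ge\tfrac12\log(\rho|z|)-\log(3eq^2).
\]
This is \eqref{2.10}.

We now prove \eqref{2.9}. A point with distribution $\mu_x^d$ has the form
$X=\theta\one+Y+\rho\zeta$, where the $Y_i$ are drawn independently and
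uniformly from the list $y_1',\ldots,y_d'$, and $|\zeta_i|=1$. For $u\in\R^d$
and $t>0$, let $N_u^\pm(t)$ be the number of indices with $\pm u_i>t$. By
construction, $N_{y'}^\pm(t)\le N_y^\pm(t)$, and $N_{y'}^\pm(t)$ is either $0$
or at least $m$. The variable $N_Y^\pm(t)$ is binomial with mean
$N_{y'}^\pm(t)$. As $t$ and the sign vary, there are at most $d$ different
non-empty sets $\{i:\pm y_i'>t\}$. Chernoff's inequality therefore shows that
\begin{equation}\label{3.12}
N_Y^\pm(t)\le(1+1/q)\,N_y^\pm(t)\quad\mbox{for all $t>0$ and both signs,}
\end{equation}
except on an event of probability at most
$d\,e^{-m/(3q^2)}\le d\exp(-d^{1/12}/3)$.

We claim that \eqref{3.12} implies $Y_0:=\frac q{q+1}Y\in B$. Rank the positive
coordinates of $Y$ by decreasing modulus, and do the same separately for the
negative ones. For each residue $r$ modulo $q+1$, let $Y^{(r)}$ be obtained
from $Y$ by setting to zero the coordinates whose rank is congruent to $r$.
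Then
\[
N^\pm_{Y^{(r)}}(t)\le\Big\lceil\frac q{q+1}N_Y^\pm(t)\Big\rceil\le N_y^\pm(t),
\qquad t>0.
\]
Hence $Y^{(r)}$ arises from $y$ by permuting the coordinates and multiplying
them by factors from $[0,1]$, so that $Y^{(r)}\in B$. The average of these
$q+1$ vectors is $Y_0$, which proves the claim.

On the event \eqref{3.12}, consider the polynomial
\[
G(t,u):=F\Big(\theta\one+\frac q{q+1}\,tY_0+\frac1{q+1}\,u\Big).
\]
Its degree is at most $\deg F$, and $|G|\le\|F\|_E$ on $[0,1]\times J^d$ by
convexity. We have $F(X)=G(t,u)$ for $t=(1+1/q)^2$ and $u=(q+1)\rho\zeta$.
Since $t-1\le3/q$ and $|u_i|\le2h/q$, inequality \eqref{3.3} gives
\[
\log|F(X)|\le\log\|F\|_E+4q^{-1/2}\deg F.
\]
On the exceptional event we still have $|X_i-\theta|\le3dh$. Applying
\eqref{3.3} to the cube $\theta\one+J^d$, we obtain
\[
\log|F(X)|\le\log\|F\|_E+4\sqrt d\,\deg F.
\]
We take the expectation, and note that
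$d^{3/2}\exp(-d^{1/12}/3)=O(q^{-1/2})$. This proves \eqref{2.9}.
\end{proof}

\end{document}
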